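\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title{A classification of holomorphically pseudosymmetric K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 53C25, 53B35 (secondary)}
\keywords{Holomorphic pseudosymmetry; Ricci semi-symmetry; holonomy system; Calabi ansatz; Siegel--Jacobi space}

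\begin{abstract}
We determine the local structure, on an open dense set, of all holomorphically pseudosymmetric and all holomorphically Ricci-pseudosymmetric K\"ahler manifolds of complex dimension $n\ge 3$. This is the counterpart, for Olszak's two curvature conditions, of Szab\'o's theorem on semi-symmetric spaces. We also classify the compact real analytic manifolds in both classes. It follows that, for $n\ge3$, a compact holomorphically pseudosymmetric manifold of constant scalar curvature is locally symmetric, which was known under a sign condition on the structure function. For the Ricci condition the sign cannot be dropped, and the exceptions are exactly the compact quotients of the Siegel--Jacobi space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The curvature tensor of a locally symmetric space is annihilated by its own curvature operators, acting as derivations. This algebraic condition, written $R\cdot R=0$, is called semi-symmetry. In \cite{Sz} Szab\'o found all Riemannian metrics which satisfy it.

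\begin{theorem}[Szab\'o]\label{thm:Sz}
Near each point of an open dense set, a semi-symmetric Riemannian manifold is a product of symmetric spaces, surfaces, certain real and K\"ahlerian cones, and manifolds foliated by Euclidean leaves of codimension two.
\end{theorem}

Pseudosymmetry \cite{De} allows one to subtract a tensor of constant curvature first. Its K\"ahler version is due to Olszak \cite{O1,O2}. Let $(M^n,g)$ be a K\"ahler manifold of complex dimension $n$, and let $\Pi$ be the curvature tensor of constant holomorphic sectional curvature $4$. Then $M$ is \emph{holomorphically pseudosymmetric} (HP), respectively \emph{holomorphically Ricci-pseudosymmetric} (HRP), if
\[
(R-f\Pi)\cdot R=0,\qquad\text{respectively}\qquad (R-f\Pi)\cdot\Ric=0,
\]
for some real function $f$, called the \emph{structure function}. The first condition implies the second.

Olszak \cite{O2} constructed non-compact examples. He also proved that a compact HP manifold with constant scalar curvature and $f\ge0$ is locally symmetric, and that an HRP manifold has parallel Ricci tensor under the same assumptions. Jelonek \cite{J2,J3} found compact HP manifolds which are not semi-symmetric, among the metrics of quasi-constant holomorphic sectional curvature \cite{GM,J1}. Geometric interpretations of the two conditions are given in \cite{AAC,Al}. For $f=0$, Mirzoyan \cite{Mi} reduced the equation $R\cdot\Ric=0$ to surfaces, Einstein manifolds and a remaining class of so-called semi-Einstein manifolds. To our knowledge, no analogue of Theorem \ref{thm:Sz} has been obtained for either class. We prove one for both when $n\ge3$.

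We write $ds^2=\sum|\vp_i|^2$ in a unitary coframe, and call $u$ a potential if $\omega=\ii\sum\vp_i\wedge\bar\vp_i=\ii\partial\bar\partial u$. The \emph{Calabi metrics} \cite{Ca} over a K\"ahler manifold $N^{n-1}$ are
\begin{equation}\label{eq:calabi}
ds^2=dt^2+(rr')^2\eta^2+r^2ds_N^2 ,
\end{equation}
where $r=r(t)$ is any function with $r,r'>0$, and $\eta$ is a connection form on $N\times\R$ with $d\eta=\omega_N$. Next let $N_0,\dots,N_m$ be K\"ahler manifolds with potentials $u_j$. Points are allowed, and so is $m=0$. With new complex coordinates $w,w_j$ and $\ve=\pm1$, the potentials
\[
|w|^2e^{u_0},\qquad -\log(w+\bar w-u_0),\qquad
\ve\log\Big(e^{\ve u_0}+\ve\sum_{j=1}^m|w_j|^2e^{u_j}\Big)
\]
define the \emph{cone} over $N_0$ (for $w\ne0$), the \emph{horospherical extension} of $N_0$, and the \emph{$\ve$-join} of $N_0,\dots,N_m$ (for $w_j\neq0$).

Two more families are needed, in dimension $n=k+1\ge3$. Fix a constant $f$ and linearly independent positive solutions $r_1,r_2$ of $r''=-fr$ on an interval $I$. Then
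\[
c_j=r_j'^2+fr_j^2,\qquad \kappa=r_1'r_2'+fr_1r_2
\]
are constants. Assume that $\kappa\ne0$ and $h=(r_1r_2)'>0$. Let $G$ be a local Lie group with Maurer--Cartan equations
\begin{equation}\label{eq:MC}
\begin{aligned}
d\alpha&=-\Lambda\wedge\alpha-c_2\,\eta\wedge\beta, &\qquad d\eta&=\alpha^t\wedge\beta,\\
d\beta&=-\Lambda\wedge\beta+c_1\,\eta\wedge\alpha, & d\Lambda&=-\Lambda\wedge\Lambda+c_1\,\alpha\wedge\alpha^t+c_2\,\beta\wedge\beta^t ,
\end{aligned}
\end{equation}
where $\alpha,\beta$ take values in $\R^k$ and $\Lambda$ in $\mathfrak{so}(k)$. For $c_1,c_2>0$ these are the rescaled equations of $SO(k+2)$. The Jacobi identity, being polynomial in $c_1,c_2$, therefore always holds. The first family lives on $I\times G/SO(k)$:
\begin{equation}\label{eq:exc}
ds^2=dt^2+h^2\eta^2+r_1^2|\alpha|^2+r_2^2|\beta|^2 .
\end{equation}
For $G=SO(k+2)$ this is the ansatz which, with other coefficients, gives Stenzel's metric \cite{CGLP}. The second family consists of the \emph{Siegel--Jacobi spaces} $\{\operatorname{Im}\zeta>0\}\times\C^k$, with holomorphic coordinates $\zeta$ and $x_j+\zeta y_j$, and with
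\begin{equation}\label{eq:SJ}
ds^2=\frac{|d\zeta|^2}{4(\operatorname{Im}\zeta)^2}+\sum_{j=1}^k\frac{|dx_j+\zeta\,dy_j|^2}{\operatorname{Im}\zeta},\qquad f=-1 .
\end{equation}

For $f\in\{0,1,-1\}$, call a K\"ahler manifold \emph{$f$-elementary} if it is
\begin{itemize}
\item[(a)] K\"ahler--Einstein, with any Einstein constant, or a point; or
\item[(b)] \emph{foliated}: the nullity of $R-f\Pi$ has complex codimension one; or
\item[(c)] \emph{exceptional}: given by \eqref{eq:exc} or \eqref{eq:SJ} with this value of $f$.
\end{itemize}
Class (b) corresponds to the last class in Theorem \ref{thm:Sz}. Its members are foliated by totally geodesic complex hypersurfaces of holomorphic sectional curvature $4f$. Tangent developables of holomorphic curves in complex space forms are examples. Our main results are the following.

\begin{theorem}\label{thm:HRP}
Let $M^n$ be an HRP manifold with $n\ge3$. Every point of an open dense set has a neighborhood which, up to scaling, is holomorphically isometric to an open subset of one of the following:
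\begin{itemize}
\item[(I)] a Calabi metric over a K\"ahler--Einstein manifold;
\item[(II)] a product of $0$-elementary manifolds and cones over $1$-elementary manifolds;
\item[(III)] the $\ve$-join of an $\ve$-elementary $N_0$ and $1$-elementary $N_1,\dots,N_m$;
\item[(IV)] the horospherical extension of a manifold of type {\rm(II)}.
\end{itemize}
Conversely, these manifolds are HRP, with $f=-r''/r$, $0$, $\ve$ and $-1$ respectively.
\end{theorem}

\begin{theorem}\label{thm:HP}
Theorem \ref{thm:HRP}, including its converse, holds for HP manifolds after these changes. The exceptional manifolds are omitted. The K\"ahler--Einstein direct factors in {\rm(II)} are Hermitian symmetric spaces. All other K\"ahler--Einstein manifolds entering the constructions have constant holomorphic sectional curvature.
\end{theorem}

There are three steps in the proof. In \S3 we view $S=R-f\Pi$ at each point as a holonomy system and split it into irreducible blocks. In \S4 the second Bianchi identity shows that $f$ can vary only when there are two blocks, of dimensions $1$ and $n-1$, and this gives type (I). In \S5 we treat constant $f$. There $S$ is the curvature of a possibly indefinite cone, which we split by Szab\'o's method, and we integrate the structure equations of each factor.

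Few of the local models survive on a compact manifold.

\begin{theorem}\label{thm:compact}
Let $M^n$, $n\ge3$, be a compact connected HRP manifold with real analytic metric. Then one of the following holds:
\begin{enumerate}
\item the universal cover is a product of K\"ahler--Einstein manifolds and Riemann surfaces;
\item $M=\C P^n$ with a $U(n)$-invariant metric, or $M=\mathbb P(L\oplus\mathcal O)$ with a Calabi metric, where $L$ is a line bundle over a compact K\"ahler--Einstein manifold $N$;
\item the universal cover is homothetic to the Siegel--Jacobi space.
\end{enumerate}
If $M$ is HP, then {\rm(1)} holds with Hermitian symmetric Einstein factors, or {\rm(2)} holds with $N$ of constant holomorphic sectional curvature.
\end{theorem}

This decides the role of the assumption $f\ge0$ in Olszak's two theorems.

\begin{corollary}\label{cor:csc}
Let $M^n$, $n\ge3$, be a compact connected K\"ahler manifold of constant scalar curvature. If $M$ is HP, then it is locally symmetric. If $M$ is HRP, then either $\nabla\Ric=0$ or the universal cover is homothetic to the Siegel--Jacobi space.
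\end{corollary}

\begin{example}[Kuga fibre varieties]
The last case occurs for every odd $n\ge3$. Let $\mathfrak o$ be an order in an indefinite quaternion division algebra over $\mathbb Q$, viewed as a lattice in $M_2(\R)=\R^2\otimes\R^2$. Let $\Gamma$ be a torsion-free subgroup of finite index in its group of units of norm one. Then $\Gamma\ltimes\mathfrak o^j$ is a torsion-free cocompact lattice in $SL_2(\R)\ltimes(\R^2\otimes\R^{2j})$, a group which acts transitively on \eqref{eq:SJ} with $k=2j$. The quotient is a family of abelian varieties over a compact curve \cite{Ku}. By \S7 it is HRP, with Ricci eigenvalues $0$ and $-(n+1)$ and with $\nabla\Ric\ne0$.
\end{example}

\begin{remark}
Analyticity is needed in Theorem \ref{thm:compact}. A small ball in any complex space form has the form \eqref{eq:calabi}, and $r$ may be perturbed on a compact subinterval. In Theorems \ref{thm:HRP} and \ref{thm:HP}, the hypothesis $n\ge3$ is used only where $df\ne0$. We do not treat complex surfaces with non-constant $f$.
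\end{remark}

\section{Preliminaries}

Put $V=T^{1,0}M$. In a unitary frame the structure equations are
\[
d\vp_i=-\sum\theta_{ij}\wedge\vp_j,\qquad \Theta=d\theta+\theta\wedge\theta,\qquad
\Theta_{lk}=\sum R_{i\bar jk\bar l}\,\vp_i\wedge\bar\vp_j ,
\]
and $\Pi_{i\bar jk\bar l}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$. The Ricci tensor of $S=R-f\Pi$ is $\Ric_S=\Ric-(n+1)f$.

Let $T=R$ in the HP case and $T=\Ric$ in the HRP case. The operators of $\Pi$ span $\mathfrak{gl}(V)$. Hence $\Pi\cdot T$ vanishes exactly at the points of constant holomorphic sectional curvature, respectively at the Einstein points. Elsewhere
\begin{equation}\label{eq:f}
f=\langle R\cdot T,\Pi\cdot T\rangle/|\Pi\cdot T|^2
\end{equation}
is smooth. For Theorems \ref{thm:HRP} and \ref{thm:HP} it suffices to find a model inside every nonempty open set. We may therefore \emph{shrink}, that is, pass to a nonempty connected open subset, at any stage.

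Constant $f\ne0$ is reduced to $f=0$ by the conification familiar from c-projective geometry \cite{MR}. For $\ve=\pm1$ let $C_\ve(M)$ be $M\times\C^*$ with potential $U=\ve|w|^2e^{\ve u}$. An \emph{Euler field} is a $(1,0)$ field $E$ with $\nabla_xE=x$ and $\nabla_{\bar x}E=0$ for all $x\in V$.

\begin{lemma}\label{lem:cone}
On $C_\ve(M)$ the field $E=w\partial_w$ is an Euler field, $\langle E,E\rangle=U$, and $E^\perp$ is positive definite. The curvature tensor is $|U|$ times the pullback of $R-\ve\Pi$. The lifts to $E^\perp$ of $(1,0)$ fields $x,y$ on $M$ satisfy $\nabla_{\tilde x}\tilde y=\widetilde{\nabla_xy}$.

Conversely, a pseudo-K\"ahler manifold with an Euler field such that $\langle E,E\rangle\neq0$ and $E^\perp$ is positive definite is locally of the form $C_\ve(M)$.
\end{lemma}

\begin{proof}
A pluriharmonic change of $u$ is absorbed in $w$. So at a given point we may take $u=|z|^2-\frac14R(z,\bar z,z,\bar z)+O(|z|^5)$. With $\zeta=wz$,
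\[
U=\ve|w|^2+|\zeta|^2-\tfrac14|w|^{-2}(R-\ve\Pi)(\zeta,\bar\zeta,\zeta,\bar\zeta)+O(|\zeta|^5).
\]
In the coordinates $(w,\zeta)$ the Christoffel symbols vanish along $\zeta=0$, and $E$ is the radial field. The assertions can now be read off, using $\tilde y=y-\ve(yu)E$.

Conversely, $E$ is holomorphic and $U=\langle E,E\rangle$ is a potential with $EU=U$. In coordinates with $E=w\partial_w$ this gives $U=\ve|w|^2e^{\ve u(z)}$. The positivity of $E^\perp$ says that $\ii\partial\bar\partial u>0$.
\end{proof}

Comparing potentials, we see that the $\ve$-join $M$ of $N_0,\dots,N_m$ is characterized by
\begin{equation}\label{eq:join}
C_\ve(M)=C_\ve(N_0)\times C_1(N_1)\times\dots\times C_1(N_m),
\end{equation}
the Euler field being the sum of those of the factors.

\begin{lemma}\label{lem:null}
If $C_{-1}(M)$ has a nonzero parallel null $(1,0)$ field, then $M$ is locally the horospherical extension of a K\"ahler manifold $N$. For any such extension, $R+\Pi$ is a positive multiple of the pullback of $R_N$.
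\end{lemma}

\begin{proof}
Let $Z$ be the field. The function $w_0=-\langle E,Z\rangle$ is holomorphic and has no zeros, as $E^\perp$ is definite. Moreover $Ew_0=w_0$, $Zw_0=0$ and $[E,w_0Z]=0$. Choose coordinates $(w_0,w,z)$ with $E=w_0\partial_{w_0}$ and $w_0Z=\partial_w$. Then $\partial_wU=-|w_0|^2$, so $U=-|w_0|^2(w+\bar w-u_0(z))$. Since $M$ is definite, $\ii\partial\bar\partial u_0>0$. This proves the first statement. For the second, normalize $u_0$ as above and put $v=w_0w$, $\zeta=w_0z$. Then
\[
U=-v\bar w_0-\bar vw_0+|\zeta|^2-\tfrac14|w_0|^{-2}R_N(\zeta,\bar\zeta,\zeta,\bar\zeta)+O(|\zeta|^5),
\]
and Lemma \ref{lem:cone} applies.
\end{proof}

\section{Holonomy systems}

Let $S$ be an algebraic K\"ahler curvature tensor on a Hermitian space $V$. Let $\h\subset\mathfrak{gl}(V)$ be the Lie algebra generated by the operators $S(x,\bar y)$. In the language of Simons \cite{Si} these data form a (complexified) holonomy system. It is \emph{symmetric} if $S\cdot S=0$. Let $V_0=\{x: S(x,\cdot)=0\}$ be the nullity.

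\begin{lemma}\label{lem:blocks}
There is an orthogonal splitting $V=V_0\oplus V_1\oplus\dots\oplus V_\ell$ with $S=S_1\oplus\dots\oplus S_\ell$, where $S_s$ is an irreducible tensor without nullity on $V_s$. For $S=R-f\Pi$, the HRP condition says that each $S_s$ is Einstein, and the HP condition says that each $S_s$ is symmetric.
\end{lemma}

\begin{proof}
As $\h$ is closed under adjoints, $V$ is an orthogonal sum of irreducible submodules. By the K\"ahler symmetries, $S_{i\bar jk\bar l}$ vanishes whenever a barred and an unbarred index lie in different summands. Thus $S$ is a direct sum. The nullity of each summand is a submodule, hence is zero or the whole summand. The last statement follows from Schur's lemma and from $S\cdot\Pi=0$.
\end{proof}

We call $V_1,\dots,V_\ell$ the \emph{blocks}, and write $\mu_s$ for the eigenvalue of $\Ric_S$ on $V_s$. On a manifold with smooth $f$ we may shrink until the blocks are smooth subbundles. Indeed, we may assume that $V_0$ and the commutant of $\h$ on $V_0^\perp$ have constant dimension, so that both are smooth bundles. The commutant is spanned by the projections onto the blocks, which are therefore the eigenspaces of a generic smooth Hermitian section. We also arrange that each $\mu_s$ vanishes everywhere or nowhere. We then say that $M$ is \emph{regular}.

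We use the following form of Cartan's construction. That a Ricci flat symmetric system is flat is proved in \cite[Proposition 3.3]{NZ}; for the rest see \cite{He}.

\begin{theorem}\label{thm:cartan}
Let $S\ne0$ be irreducible and symmetric. Then $\Ric_S=\mu\Id$ with $\mu\ne0$, and $S/\mu$ is the curvature tensor of an irreducible Hermitian symmetric space of compact type. In particular $\Id\in\h$, and $V\oplus\h\oplus\overline V$ is a simple Lie algebra in which $[V,V]=0$ and $[x,\bar y]$ is a fixed nonzero multiple of $S(x,\bar y)$.
\end{theorem}

\begin{lemma}\label{lem:module}
In Theorem \ref{thm:cartan}, assume that the rank is at least two. Let $\mathfrak m$ be the orthogonal complement of $\h$ in $\mathfrak{gl}(V)$. If a linear map $\xi:V\to\mathfrak m$ satisfies
\begin{equation}\label{eq:module}
[S(x,\bar y),\xi_z]=[S(z,\bar y),\xi_x]\qquad\text{for all }x,y,z\in V,
\end{equation}
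then $\xi=0$.
\end{lemma}

\begin{proof}
Suppose there is a nonzero solution with values in an irreducible summand $W\subset\mathfrak m$, of highest weight $\lambda$. The solutions with values in $W$ form an $\h$-module, so their values span $W$. Hence there are a solution $\xi$ which is a weight vector, and a root vector $z=e_\gamma\in V$, such that $\xi_z\ne0$ has weight $\lambda$.

Let $\gamma_+$ and $\gamma_-$ be the highest and lowest weights of $V$. If $\gamma\ne\gamma_+$, take $x=y=e_{\gamma_+}$. Then $\xi_x$ has weight $\lambda+\gamma_+-\gamma>\lambda$ and vanishes, so \eqref{eq:module} gives $(\lambda,\gamma_+)=0$.

If $\gamma=\gamma_+$, take $x=y=e_{\gamma_-}$. Since the rank is at least two, some weight of $V$ is orthogonal to $\gamma_+$, whence $(\gamma_+,\gamma_-)\le0$. As $\gamma_++\gamma_-$ is not a root, neither is $\gamma_+-\gamma_-$. Thus $S(z,\bar y)=0$, and \eqref{eq:module} gives $(\lambda,\gamma_-)=0$.

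On the weights of $V$ the function $(\lambda,\cdot)$ is largest at $\gamma_+$ and smallest at $\gamma_-$. Its sum is zero, because the center of $\h$ acts trivially on $\mathfrak m$. In both cases it therefore vanishes identically, and $\lambda=0$. But the only invariants in $\mathfrak{gl}(V)$ are the scalars, which lie in $\h$.
\end{proof}

\begin{proposition}\label{prop:schur}
Let $N^k$ be a connected K\"ahler manifold, $k\ge2$, and let $f$ be smooth. Suppose that $S=R-f\Pi$ is nonzero, irreducible and symmetric at every point. Then either $N$ has constant holomorphic sectional curvature, or $f=0$ and $N$ is locally symmetric.
\end{proposition}

\begin{proof}
The possible tensors $S/\mu$ form finitely many $U(k)$-orbits, so $S/\mu$ is constant in suitable local unitary frames. In rank one, $R$ is a multiple of $\Pi$. Assume that the rank is at least two, so that $k\ge3$.

The metric is Einstein. Hence $R=c\Pi+B$, with $c$ constant and $B$ trace-free, and $|B|^2$ is a positive constant times $(c-f)^2$. By irreducibility,
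\[
\sum B_{i\bar ab\bar d}\,\overline{B_{j\bar ab\bar d}}=k^{-1}|B|^2\delta_{ij}.
\]
The tensor $B$ satisfies the second Bianchi identity and is divergence free. Taking the divergence of the last equation gives $\frac12d|B|^2=\frac1kd|B|^2$. So $f$ and $\mu$ are constant.

The curvature form $\Sigma$ of $S$ is now $\h$-valued and satisfies $d\Sigma+[\theta,\Sigma]=0$. Let $\xi$ be the $\mathfrak m$-part of $\theta$. The $\mathfrak m$-part of this identity, evaluated on $(z,x,\bar y)$, is \eqref{eq:module}. Thus $\xi=0$ and $\nabla R=0$. Finally $0=R\cdot R=f\,\Pi\cdot R$ forces $f=0$.
\end{proof}

\section{Manifolds with non-constant structure function}

Let $M$ be regular. Write $\nabla=D+\xi$, where $D$ preserves the splitting and $\xi_z$ maps each summand into its orthogonal complement. Put
\[
\hat S(x,y)=\sum S_{x\bar jy\bar l}\,e_j\otimes e_l,\qquad x\odot y=x\otimes y+y\otimes x,\qquad f_z=df(z).
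\]
Let $H_s$ be the real distribution underlying $V_s^\perp$. The next lemma also holds, with the same proof, when the metric is indefinite on $V_0$.

\begin{lemma}\label{lem:bianchi}
Let $n\ge2$ and $s\ge1$.
\begin{enumerate}
\item If $V_0\ne0$, then $df=0$. If $\dim V_s^\perp\ge2$, then $df$ vanishes on $V_s^\perp$.
\item If $z,y\perp V_s$, then $\xi_zy\perp V_s$.
\item If $z\perp V_s$ and $x,y\in V_s$, then $\xi_z\cdot\hat S(x,y)=f_x\,z\odot y$. In particular $\xi_z|_{V_s}=0$ if $df$ vanishes on $V_s$.
\item If $f$ is constant, then $V_s$ is parallel along $H_s$, and so $H_s$ is autoparallel.
\end{enumerate}
\end{lemma}

\begin{proof}
The second Bianchi identity says that
\[
(D_z\hat S)(x,y)-\hat S(\xi_zx,y)-\hat S(x,\xi_zy)+\xi_z\cdot\hat S(x,y)+f_z\,x\odot y
\]
is symmetric in $z$ and $x$. The first three terms lie in $\mathcal P=\bigoplus_{s\ge1}\operatorname{Sym}^2V_s$, and the fourth is orthogonal to $\mathcal P$.

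Let $y\in V_0$, or let $y\in V_s$ and $x,z\perp V_s$. The component orthogonal to $\mathcal P$ reads $(f_zx-f_xz)\odot y=0$, which gives (1). For $x\in V_s$ and $y,z\perp V_s$, the $\operatorname{Sym}^2V_s$-component reads $\hat S(x,\xi_zy)=0$. As $S_s$ has no nullity, this gives (2). The identity in (3) is again the component orthogonal to $\mathcal P$. Its consequence holds because the contractions of the tensors $\hat S(x,y)$ with covectors span $V_s$. By (3) and (2), both $\nabla_z$ and $\nabla_{\bar z}$ preserve $V_s$ when $z\perp V_s$ and $f$ is constant. This is (4).
\end{proof}

\begin{proposition}\label{prop:calabi}
Let $M^n$ be a regular HRP manifold with $n\ge3$ and $df\ne0$, and suppose that $V$ is not a single block. Then $M$ is locally a Calabi metric over a K\"ahler--Einstein manifold $N$, and $f=-r''/r$. If $M$ is HP, then $N$ has constant holomorphic sectional curvature.
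\end{proposition}

\begin{proof}
By Lemma \ref{lem:bianchi}(1), $V_0=0$ and at most one block has codimension $\ge2$. Hence $V=V_1\oplus V_2$ with $V_1=\C e_0$, and $df$ vanishes on $V_2$. Parts (2) and (3) give $\xi_{e_0}=0$ and, for $z\in V_2$,
\[
\xi_z|_{V_2}=0,\qquad \xi_ze_0=pz,\qquad p=f_{e_0}/\mu_1\ne0 .
\]
Choose the unit vector $e_0$ so that $p>0$, and let $e_1,\dots,e_{n-1}$ be a unitary frame of $V_2$. Then $\theta_{i0}=p\vp_i$, and
\[
(dp+p^2\vp_0-p\theta_{00})\wedge\vp_i=\Theta_{i0}=f\vp_i\wedge\bar\vp_0 .
\]
There are at least two indices $i$, so $dp+p^2\vp_0-p\theta_{00}+f\bar\vp_0=0$. With $\psi=\operatorname{Im}\vp_0$ this means
\[
dp=-(p^2+f)\operatorname{Re}\vp_0,\qquad \theta_{00}=\ii(p-f/p)\psi .
\]
The equation $d\vp_0=-\theta_{00}\wedge\vp_0+p\sum\bar\vp_i\wedge\vp_i$ now shows that $\operatorname{Re}\vp_0=dt$ locally, and that
\[
d\psi=(p-f/p)\,dt\wedge\psi+\ii p\sum\vp_i\wedge\bar\vp_i .
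\]
Thus $p$ and $f$ are functions of $t$. Write $p=r'/r$, so that $r''=-fr$, and put $\vp_i=r\vp_i^N$ and $\psi=rr'\eta$. Then
\[
d\vp_i^N=-\sum(\theta_{ij}-\ii p\psi\delta_{ij})\wedge\vp_j^N,\qquad d\eta=\ii\sum\vp_i^N\wedge\bar\vp_i^N .
\]
So the $\vp_i^N$ define a K\"ahler metric on the local leaf space $N$ of $V_1$, and $g$ has the form \eqref{eq:calabi}.

By \eqref{eq:Scalabi} below, $r^2S_2=R_N-c(t)\Pi$ with $c=r'^2+fr^2$. As $S_2$ is Einstein and $\dim N\ge2$, the manifold $N$ is K\"ahler--Einstein. In the HP case $(R_N-c(t)\Pi)\cdot R_N=0$ for all $t$. Since $c'=f'r^2\ne0$, we get $\Pi\cdot R_N=0$.
\end{proof}

\section{Manifolds with constant structure function}

In this section $f$ is constant and $M$ is a regular HRP manifold of any dimension. When $f=0$ we allow the metric to be indefinite on $V_0$. This covers $C_{-1}(M)$, whose blocks are the lifts of those of $R+\Pi$. The Ricci form $\rho_S=\rho-(n+1)f\omega$ of $S$ is closed.

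\begin{lemma}\label{lem:pq}
Let $V_1$ be a block with $\mu=\mu_1\ne0$. After shrinking, there are a unitary coframe $\vp=(\vp_1,\dots,\vp_k)^t$ of $V_1$ and complex linear forms $p,q$ on $V_1^\perp$, vanishing on the other blocks, such that
\begin{equation}\label{eq:pq}
(\nabla x)_{V_1}=p(x)\vp+q(x)\bar\vp
\end{equation}
for all sections $x$ of $V_1^\perp$. On $V_1^\perp$ we have
\begin{equation}\label{eq:hess}
p=-\partial\log|\mu|,\qquad (\log|\mu|)_{x\bar y}=q(x)\overline{q(y)}+f\langle x,y\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b$ index a frame of $V_1^\perp$. By Lemma \ref{lem:bianchi}(4), the column $(\theta_{ia})$ equals $C_a\vp+\nu_a\bar\vp$ for some matrices $C_a,\nu_a$. These vanish when $e_a$ lies in another block.

Write $\rho_S=\sum\mu_s\omega_s$, where $\omega_s$ is the part of $\omega$ on $V_s$. Each term of $d(\mu_s\omega_s)$ contains two factors from the coframe of $V_s$ or its conjugate. So each $\mu_s\omega_s$ is closed. The coefficient of $\vp_a$ in $d(\mu\omega_1)$ gives
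\[
e_a(\mu)\sum\vp_i\wedge\bar\vp_i+\mu\sum\theta_{ia}\wedge\bar\vp_i=0 .
\]
Hence $C_a=p_a\Id$ with $p_a=-e_a\log|\mu|$, and $\nu_a$ is symmetric. The terms $\bar\vp_b\wedge\vp_j$ in $\Theta_{ia}=f\vp_i\wedge\bar\vp_a$ give
\[
\nu_a\bar\nu_b=-(p_{a,\bar b}+f\delta_{ab})\Id .
\]
So a nonzero $\nu_a$ is a multiple of a symmetric unitary matrix, and every $\nu_b$ is a multiple of the same matrix. A smooth unitary change of $\vp$ makes that matrix the identity. This proves \eqref{eq:pq}, and \eqref{eq:hess} follows because $H_1$ is autoparallel.
\end{proof}

\begin{proposition}\label{prop:exc}
Suppose that $g$ is definite and $V=V_0\oplus V_1$, with $\dim V_0=1$, $k=\dim V_1\ge2$, $\mu_1\neq0$ and $q\ne0$. After shrinking and scaling, $M$ is exceptional.
\end{proposition}

\begin{proof}
Let $e_0$ be a unit section of $V_0$, write $p,q$ for $p(e_0),q(e_0)$, and let $\theta$ be the connection matrix of $V_1$. After shrinking and changing the phases of $e_0$ and $\vp$, we have $q>0$, and either $p>0$ or $p\equiv0$. The first structure equations are
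\begin{equation}\label{eq:first}
d\vp=-\theta\wedge\vp+\vp_0\wedge(p\vp+q\bar\vp),\qquad
d\vp_0=-\theta_{00}\wedge\vp_0+p\,\bar\vp^t\wedge\vp .
\end{equation}
The equation $\Theta_{i0}=f\vp_i\wedge\bar\vp_0$ becomes $A\wedge\vp_i+\sum B_{ij}\wedge\bar\vp_j=0$, where
\begin{align*}
A&=dp-p\theta_{00}+p^2\vp_0+(q^2+f)\bar\vp_0,\\
B&=(dq-q\theta_{00}+2pq\operatorname{Re}\vp_0)\Id+q(\theta-\bar\theta).
\end{align*}
We claim that $A=0$ and $B=0$. Since $k\ge2$, Cartan's lemma gives
\[
A=\sum A_j\bar\vp_j,\qquad B_{ij}=A_j\vp_i+\sum b_{ijl}\bar\vp_l,\qquad b_{ijl}=b_{ilj}.
\]
The matrix $B$ is symmetric, so $A=0$ and $b$ is totally symmetric. The trace-free part of $B$ is purely imaginary and of type $(0,1)$, hence zero. Thus $b_{ijl}=\delta_{ij}b_l$, and total symmetry forces $b=0$. This proves the claim. In particular $\theta=\Lambda+\frac12\theta_{00}\Id$, with $\Lambda$ real and skew.

We will also use the following consequence of Cartan's lemma. If $\alpha,\beta$ are $\R^k$-valued $1$-forms with $2k$ independent components, then an $\mathfrak{so}(k)$-valued $2$-form $F$ is determined by $F\wedge\alpha$ and $F\wedge\beta$. Indeed, if both vanish, then $\iota_XF=0$ for $X\in\ker\alpha$ and for $X\in\ker\beta$.

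\emph{Case $p>0$.} With $\psi=\operatorname{Im}\vp_0$ we have $p\theta_{00}=\ii(p^2-q^2-f)\psi$. By \eqref{eq:first}, $\operatorname{Re}\vp_0=dt$ locally. The real parts of $A=0$ and $B=0$ give
\[
d(p\pm q)=-\big((p\pm q)^2+f\big)dt .
\]
Hence $p+q=r_1'/r_1$ and $p-q=r_2'/r_2$ for independent positive solutions of $r''=-fr$. Moreover $h=2pr_1r_2>0$ and $h'/h=(p^2-q^2-f)/p$. Define real forms by $\vp=r_1\alpha+\ii r_2\beta$ and $\psi=h\eta$. Using
\[
r_1'h-\tfrac12r_1h'=c_1r_2,\qquad r_2'h-\tfrac12r_2h'=c_2r_1,
\]
we find that \eqref{eq:first} becomes the equations for $d\alpha,d\beta,d\eta$ in \eqref{eq:MC}. Their derivatives show that $F=d\Lambda+\Lambda\wedge\Lambda$ satisfies $F\wedge\alpha=-c_2\,d\eta\wedge\beta$ and $F\wedge\beta=c_1\,d\eta\wedge\alpha$. This gives the equation for $d\Lambda$. So $g$ is locally \eqref{eq:exc}, and $\kappa\ne0$ by \eqref{eq:Sexc}.

\emph{Case $p\equiv0$.} Here $q^2=-f$, and we scale so that $q=1$. The equation for $\Theta_{00}$ gives $d\theta_{00}=-2\vp_0\wedge\bar\vp_0$. Then $d^2\vp=0$ gives $F\wedge\vp=0$, so $F=0$. Altogether
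\begin{equation}\label{eq:MCSJ}
\begin{aligned}
d\vp&=-(\Lambda+\tfrac12\theta_{00})\wedge\vp+\vp_0\wedge\bar\vp, &\qquad d\Lambda&=-\Lambda\wedge\Lambda,\\
d\vp_0&=-\theta_{00}\wedge\vp_0, & d\theta_{00}&=-2\vp_0\wedge\bar\vp_0 .
\end{aligned}
\end{equation}
These are the Maurer--Cartan equations of $(SL_2(\R)\times O(k))\ltimes(\R^2\otimes\R^k)$. The quotient of this group by $SO(2)\times O(k)$, with the metric $|\vp_0|^2+|\vp|^2$, is \eqref{eq:SJ}.
\end{proof}

The next lemma follows the idea of Szab\'o's local decomposition \cite{Sz}.

\begin{lemma}\label{lem:split}
Let $f=0$. After shrinking, the iterated covariant derivatives of sections of $V_s$ span a parallel subbundle $\mathcal T_s\subset V$. The bundles $\mathcal T_1,\dots,\mathcal T_\ell$ are mutually orthogonal.
\end{lemma}

\begin{proof}
Each $H_s$ is integrable. Choose groups of real coordinates $y_0,y_1,\dots,y_\ell$ with $H_s=\ker dy_s$ for $s\ge1$. The curvature vanishes on two coordinate fields from different groups, since for every $s$ one of them lies in $H_s$. So covariant derivatives from different groups commute.

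The bundle $V_s$ is parallel and flat along the leaves of $H_s$. Take a frame of $V_s$ which is parallel along these leaves. All iterated derivatives $\nabla^I_{y_s}e$ of its members are again parallel along $H_s$. After shrinking they span a bundle $\mathcal T_s$ of constant rank, which is therefore parallel. For members $e,e'$ of the frames of different blocks $V_s,V_{s'}$,
\[
\langle\nabla^I_{y_s}e,\nabla^{I'}_{y_{s'}}e'\rangle=\partial^I_{y_s}\partial^{I'}_{y_{s'}}\langle e,e'\rangle=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:one}
Let $f=0$ and $V=V_0\oplus V_1=\mathcal T_1$, with $\dim V_1\ge2$ and $\mu_1\ne0$. After shrinking, one of the following holds:
\begin{enumerate}
\item $V_0=0$;
\item $\dim V_0=1$ and there is an Euler field;
\item $\dim V_0=2$, $q\ne0$ and there is an Euler field;
\item $\dim V_0=1$, $q\ne0$ and there is no Euler field.
\end{enumerate}
\end{lemma}

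\begin{proof}
Let $\chi$ be a $V_0$-valued $1$-form with $d^\nabla\chi=0$. The $V_1$-component of this equation is $\vp_i\wedge p(\chi)+\bar\vp_i\wedge q(\chi)=0$. Applying Cartan's lemma for two values of $i$, we get $p(\chi)=q(\chi)=0$.

Take $\chi=\nabla x$, with $x$ a section of $\ker p\cap\ker q$. We see that this bundle is parallel. Its orthogonal complement contains $V_1$, hence all of $\mathcal T_1$. So $(p,q):V_0\to\C^2$ is injective.

An Euler field lies in $V_0$ and has $(p,q)(E)=(1,0)$. Conversely, for such a section $E$ we may take $\chi=\nabla E-\Id$, and injectivity gives $\chi=0$. The four cases list the possible images of $(p,q)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:HRP} and \ref{thm:HP}}]
Einstein open sets in the HRP case, and open sets of constant holomorphic sectional curvature in the HP case, are of type (II). So we may assume that $f$ is smooth and $M$ is regular. If $V$ is a single block, then $M$ is Einstein, and Proposition \ref{prop:schur} applies in the HP case. Otherwise, if $df\ne0$ somewhere, Proposition \ref{prop:calabi} gives type (I). After scaling, it remains to treat $f\in\{0,1,-1\}$.

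Let $f=0$. By Lemma \ref{lem:split}, $M$ is locally the product of a flat factor and of factors with tangent bundles $\mathcal T_s$. Such a factor is Ricci flat if $\mu_s=0$, and foliated if $\dim V_s=1$. Otherwise we use Lemma \ref{lem:one}. In case (1) the factor is K\"ahler--Einstein. In case (4) it is exceptional, by Proposition \ref{prop:exc}. In cases (2) and (3) it is a cone $C_1(N)$, by Lemma \ref{lem:cone}. In case (2), $R_N-\Pi$ is a single block, so $N$ is K\"ahler--Einstein. In case (3), $R_N-\Pi$ has nullity one. The condition $q\ne0$ says that $\nabla_xy\notin V_1$ for some sections $x,y$ of $V_1$, so it passes to $N$ by Lemma \ref{lem:cone}. Hence $N$ is exceptional. This is type (II).

Let $f=\ve=\pm1$, and apply Lemma \ref{lem:split} to $C_\ve(M)$. Suppose first that some $\mathcal T_s$ is degenerate. Then $\ve=-1$, and $\mathcal T_s\cap\mathcal T_s^\perp$ is a parallel null line. It is orthogonal to all blocks, hence flat, and so has a parallel section. By Lemma \ref{lem:null}, $M$ is the horospherical extension of a manifold which satisfies the same condition with $f=0$. This is type (IV).

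If all $\mathcal T_s$ are nondegenerate, then $C_\ve(M)$ is a local product by the de Rham--Wu theorem \cite{Wu}. The components $E_j$ of $E$ are Euler fields of the factors, and after shrinking none of them is null. When $\ve=-1$, exactly one factor is not positive definite. Its Euler field has negative norm, because $E$ does. By Lemma \ref{lem:cone} we are in the situation \eqref{eq:join}. The previous argument, in which only cases (2) and (3) of Lemma \ref{lem:one} can now arise, shows that the $N_j$ are elementary. This is type (III).

In the HP case every block has $\mu_s\ne0$, by Theorem \ref{thm:cartan}. The exceptional tensor \eqref{eq:Sexc} is not symmetric. Proposition \ref{prop:schur} identifies the K\"ahler--Einstein manifolds which come from blocks, and a flat cone has a base of constant holomorphic sectional curvature.

For the converse, each of the conditions $S\cdot\Ric_S=0$ and $S\cdot S=0$ holds for an orthogonal direct sum exactly when it holds for the summands. It remains to apply Lemmas \ref{lem:cone} and \ref{lem:null}, formula \eqref{eq:join}, and the computations in \S7.
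\end{proof}

\section{Compact manifolds}

Let $M$ be as in Theorem \ref{thm:compact}. If $\Pi\cdot T\equiv0$, then (1) holds. Otherwise, by \eqref{eq:f} and analyticity, either the defining equation holds on all of $M$ with a constant $f$, or $df\ne0$ on an open dense set. The theorem thus follows from the next two propositions. The first uses Jacobi fields along nullity geodesics, in the manner of Ferus \cite{Fe}.

\begin{proposition}
If $f$ is constant, then {\rm(1)} or {\rm(3)} of Theorem \ref{thm:compact} holds. In the HP case {\rm(1)} holds, with Hermitian symmetric Einstein factors.
\end{proposition}

\begin{proof}
If $\Ric_S\equiv0$, then $M$ is Einstein, and $S=0$ in the HP case. If $V$ is a single block on an open set, then $M$ is Einstein, and Proposition \ref{prop:schur} applies in the HP case. Exclude these cases, and work on the open dense set where Lemma \ref{lem:pq} holds. Let $p_s,q_s$ be the forms attached to a block $V_s$ with $\mu_s\ne0$. If $V_0=0$, they vanish, and \eqref{eq:hess} gives $f=0$.

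Suppose $V_0\ne0$. The underlying real distribution $\bigcap H_s$ is autoparallel. So each of its unit vectors extends to a local unit section $X$ whose integral curves are geodesics. Let $x\in V_0$ correspond to the initial vector. The flow of $X$ preserves $\rho_S$, since $\rho_S$ is closed and $\iota_X\rho_S=0$. A vector $y\in V_s$ is carried by the flow to a Jacobi field. By \eqref{eq:pq}, this field has no components in the other blocks, and its $V_s$-component in a parallel frame is
\[
\big(\mathrm{cs}(t)+p_s(x)\,\mathrm{sn}(t)\big)y+q_s(x)\,\mathrm{sn}(t)\,\bar y .
\]
Here $\mathrm{cs}$ and $\mathrm{sn}$ solve $r''=-fr$ with initial data $(1,0)$ and $(0,1)$. Choose the phase of $x$ so that $p_s(x)\le0$, and put $b_\pm=|p_s(x)|\pm|q_s(x)|$. The invariance of $\rho_S$ gives
\[
\mu_s(t)\,\big(\mathrm{cs}(t)-b_+\mathrm{sn}(t)\big)\big(\mathrm{cs}(t)-b_-\mathrm{sn}(t)\big)=\mu_s(0)\ne0 .
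\]
Now $\mu_s(t)$ is the value of $\Ric_S$ on a parallel unit vector along the geodesic, so it extends analytically to all $t\in\R$. Hence $\mathrm{cs}-b_+\mathrm{sn}$ has no zeros. This excludes $f>0$. It gives $p_s=q_s=0$ if $f=0$, and
\begin{equation}\label{eq:bound}
|p_s(x)|+|q_s(x)|\le|x|\qquad\text{if } f=-1 .
\end{equation}

If $f=0$, the blocks with $\mu_s\ne0$ are therefore parallel, and their complement is Ricci flat. By analyticity this local splitting extends to the universal cover, and (1) follows. In the HP case we use Theorem \ref{thm:cartan} and Proposition \ref{prop:schur} on the factors.

If $f<0$, scale so that $f=-1$. Let $d<n$ be the maximal rank of $\Ric_S$, and let $\delta$ be the $d$-th elementary symmetric function of its eigenvalues. On $\{\delta\ne0\}$ put $K=\ker\Ric_S$ and $v=\log|\delta|$. Let $\Delta_K$ be the trace over $K$ of the complex Hessian. By \eqref{eq:hess} and \eqref{eq:bound},
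\[
|\partial v|_K\le d,\qquad \Delta_Kv=\sum_{\mu_s\ne0}(\dim V_s)\big(|q_s|^2-\dim K\big)\le0 .
\]
By continuity the two inequalities hold on all of $\{\delta\ne0\}$.

The form $\Psi=\rho_S^d\wedge\omega^{n-d-1}$ is closed. For any function $\phi$, the form $\ii\partial\bar\partial\phi\wedge\Psi$ is a positive constant times $\delta\,(\Delta_K\phi)\,\omega^n$. Choose a smooth convex function $F$ with $F=0$ on $(-\infty,0]$ and $F'=1$ on $[1,\infty)$. Stokes' theorem, applied to the smooth function $\phi=\operatorname{sign}(\delta)F(v+j)$, gives
\[
\int_M|\delta|\,\big(F'(v+j)\,\Delta_Kv+F''(v+j)\,|\partial v|_K^2\big)\,\omega^n=0 .
\]
The second term contributes $O(e^{-j})$. Letting $j\to\infty$, we get $\Delta_Kv=0$. Hence $K=V_0$ has dimension one and $|q_s|=1$ for every $s$. Then $p_s=0$ by \eqref{eq:bound}.

If $e_i$ and $e_l$ belonged to different blocks, then $\Theta_{il}=\theta_{i0}\wedge\theta_{0l}$ would be a multiple of $\bar\vp_i\wedge\vp_l$. This is impossible, since $\Theta_{il}=-\vp_i\wedge\bar\vp_l$. So there is one block, and we are in the case $p\equiv0$ of Proposition \ref{prop:exc}. Completeness and analyticity give (3). This space is not HP, by \S7.
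\end{proof}

For non-constant $f$ we need the classification of Derdzinski and Maschler \cite{DM}. A non-constant function $\tau$ is a \emph{special K\"ahler--Ricci potential} if $J\nabla\tau$ is a Killing field and, wherever $d\tau\ne0$, all nonzero vectors orthogonal to $\nabla\tau$ and $J\nabla\tau$ are eigenvectors of both $\nabla d\tau$ and $\Ric$.

\begin{theorem}[Derdzinski--Maschler]\label{thm:DM}
Let a compact K\"ahler manifold $M^n$, $n\ge3$, have a special K\"ahler--Ricci potential $\tau$. Then $M$ is $\C P^n$ with a $U(n)$-invariant metric, or $M=\mathbb P(L\oplus\mathcal O)$ for a Hermitian line bundle $L$ over a compact K\"ahler--Einstein manifold. In the second case $\tau$ is a function of the fibre norm, and the metric is a local product or, away from the two sections, a Calabi metric.
\end{theorem}

\begin{proposition}
If $f$ is not constant, then {\rm(2)} of Theorem \ref{thm:compact} holds. In the HP case $N$ has constant holomorphic sectional curvature.
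\end{proposition}

\begin{proof}
By Propositions \ref{prop:schur} and \ref{prop:calabi}, some open set carries a metric \eqref{eq:calabi} with base of the required kind. There $\tau=r^2$ is a special K\"ahler--Ricci potential, and
\begin{equation}\label{eq:tau}
df\wedge d\tau=0,\qquad \omega=d(\tau\eta),\qquad
2\tau\nabla d\tau=|\nabla\tau|^2g\ \text{ on }\{\nabla\tau,J\nabla\tau\}^\perp ,
\end{equation}
where $\eta$ is a fixed multiple of $d^c\tau/|\nabla\tau|^2$. By Nomizu's theorem \cite{No}, the local Killing field $J\nabla\tau$ extends to the analytic simply connected manifold $\widetilde M$, and $\tau$ extends with it. The critical set has real codimension at least two. So all these properties persist on its complement. By the last equation, the zeros of $\tau$ are critical points. Hence $\tau\ge0$.

Let $\gamma$ be a deck transformation. The function $\tau\circ\gamma$ also satisfies \eqref{eq:tau}. On some open set it is therefore a function $F(\tau)$, and the last equation gives $\tau F'=F$. Thus $\tau\circ\gamma=c_\gamma\tau$ on $\widetilde M$, with a constant $c_\gamma>0$.

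If $\tau$ had no critical point, then $\tau\eta$ would descend to $M$ and $\omega$ would be exact. So there is a critical point, and the Hessian $A$ there is nonzero. Since $\nabla\tau$ is an eigenvector of $\nabla d\tau$ at regular points, every nonzero vector in the image of $A$ is an eigenvector of $A$. Hence $A$ has only one nonzero eigenvalue, and the isometric flow of $J\nabla\tau$ is periodic. Conjugation by $\gamma$ preserves its least period, so $c_\gamma=1$.

Therefore $\tau$ descends to $M$, and Theorem \ref{thm:DM} applies. The local product case is excluded by the last equation in \eqref{eq:tau}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:csc}}]
K\"ahler metrics of constant scalar curvature are real analytic, so Theorem \ref{thm:compact} applies. In case (1) the surface factors have constant curvature. On $\C P^n$ such a metric is K\"ahler--Einstein, hence a Fubini--Study metric. It remains to exclude a Calabi metric on $\mathbb P(L\oplus\mathcal O)$. This is a standard computation of the kind in \cite{Ca}, which we include.

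Put $k=n-1$ and $\rho_N=c\,\omega_N$. Normalize $\tau=r^2$ to range over $[x,1]$, where $0<x<1$, and regard $\Phi=(rr')^2$ as a function of $\tau$. Let $2\pi/b$ be the integral of $\eta$ over a circle orbit. Then $b[\omega_N]/2\pi=\pm c_1(L)$. Smoothness at the two sections means that
\[
\Phi(x)=\Phi(1)=0,\qquad \Phi'(x)=b=-\Phi'(1).
\]
By \eqref{eq:ricci}, $(\tau^k\Phi)''=kc\,\tau^{k-1}-\sigma\tau^k$, where $\sigma=\operatorname{tr}_\omega\rho$ is constant. Let
\[
\bar\tau=\frac{(k+1)(1-x^{k+2})}{(k+2)(1-x^{k+1})}
\]
be the barycenter of $\tau^kd\tau$ on $[x,1]$. Integrating the equation against $\bar\tau-\tau$ eliminates $\sigma$ and yields
\[
\big(c-(k+1)b\big)\,k\int_x^1\tau^{k-1}(\bar\tau-\tau)\,d\tau=\frac{b\,x^kQ(x)}{(k+2)(1-x^{k+1})},
\]
where
\[
Q(x)=k(k+1)-2k(k+2)x+(k+1)(k+2)x^2-2x^{k+2}.
\]
The integral equals $\int_x^1\tau^k(\bar\tau-\tau)(\tau^{-1}-\bar\tau^{-1})\,d\tau$, so it is positive. Also $Q(1)=Q'(1)=0$ and $Q''>0$ on $(0,1)$, so $Q(x)>0$. Hence $c/b>k+1$.

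Thus $N$ is Fano, and $c_1(N)$ is $c/b$ times an ample integral class. But $N$ contains a curve of anticanonical degree at most $k+1$ \cite{Mo}. This is a contradiction.
\end{proof}

\section{Appendix: The curvature of the model metrics}

For each model we list a coframe $\vp_0,\vp=(\vp_i)$ and skew-Hermitian connection forms. Substitution shows that they satisfy the first structure equations, so the metric is K\"ahler. We write $\theta=(\theta_{ij})_{i,j\ge1}$ and $\theta_{\bullet0}=(\theta_{i0})$.

\smallskip
\noindent{\bf Calabi metrics.} Here $\vp_0=dt+\ii rr'\eta$ and $\vp=r\vp^N$, and
\[
\theta_{00}=\ii(rr')'\eta,\qquad \theta_{\bullet0}=r'\vp^N,\qquad \theta=\theta^N+\ii r'^2\eta\Id .
\]
With $f=-r''/r$ we get $\Theta_{i0}=f\vp_i\wedge\bar\vp_0$ and
\[
\Theta_{ij}=\Theta^N_{ij}+f\delta_{ij}\,\vp_0\wedge\bar\vp_0-(r'/r)^2\big(\vp_i\wedge\bar\vp_j+\delta_{ij}\,\vp^t\wedge\bar\vp\big).
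\]
So $S$ is the direct sum of a tensor on the line $\C e_0$ and of the tensor with components
\begin{equation}\label{eq:Scalabi}
r^{-2}\big(R_N-(r'^2+fr^2)\Pi\big)
\end{equation}
on $e_0^\perp$. With $k=n-1$, $\tau=r^2$ and $\Phi=(rr')^2$, the trace of the connection gives
\begin{equation}\label{eq:ricci}
\omega=d(\tau\eta),\qquad \rho=\rho_N-d\Big(\tau^{-k}\frac{d(\tau^k\Phi)}{d\tau}\,\eta\Big).
\end{equation}

\smallskip
\noindent{\bf The metrics \eqref{eq:exc}.} Here $\vp_0=dt+\ii h\eta$ and $\vp=r_1\alpha+\ii r_2\beta$, and
\[
\theta_{00}=\ii h'\eta,\qquad \theta_{\bullet0}=r_1'\alpha+\ii r_2'\beta,\qquad \theta=\Lambda+\tfrac12\theta_{00}\Id .
\]
We have $h'=2(r_1'r_2'-fr_1r_2)$ and $h''=-4fh$. From \eqref{eq:MC}, the curvature form $\Sigma$ of $S$ satisfies $\Sigma_{00}=\Sigma_{i0}=0$ and
\[
\Sigma_{ij}=\ii\kappa\,\big(\alpha_i\wedge\beta_j+\alpha_j\wedge\beta_i+\delta_{ij}\,\alpha^t\wedge\beta\big).
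\]
Thus $V_0=\C e_0$, and on $e_0^\perp$
\begin{equation}\label{eq:Sexc}
S_{i\bar ja\bar b}=\lambda\,(\delta_{ij}\delta_{ab}+\delta_{ib}\delta_{aj}+\delta_{ia}\delta_{jb}),\qquad \lambda=-\frac{\kappa}{2r_1r_2}.
\end{equation}

\smallskip
\noindent{\bf The Siegel--Jacobi space.} By \eqref{eq:MCSJ}, $\theta_{\bullet0}=\bar\vp$ and $\theta=\Lambda+\frac12\theta_{00}\Id$. Again $\Sigma_{00}=\Sigma_{i0}=0$, and $\Theta_{ij}=-\delta_{ij}\,\vp_0\wedge\bar\vp_0+\vp_j\wedge\bar\vp_i$. So $S=R+\Pi$ has the form \eqref{eq:Sexc} with $\lambda=1$. The Ricci eigenvalues are $-(n+1)$ on $e_0$ and $0$ on $e_0^\perp$. The eigenspaces are not parallel, because $\theta_{\bullet0}\neq0$.

\smallskip
The tensor \eqref{eq:Sexc} is Einstein, with $\mu=(k+2)\lambda$. Its operators span the symmetric matrices, which generate $\mathfrak{gl}(k,\C)$. It is not $U(k)$-invariant for $k\ge2$, so $S\cdot S\ne0$. Hence the exceptional manifolds are HRP but not HP.

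\end{document}
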